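\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\tq}{\ge_T}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Baire}{(\omega^\omega,\K(\omega^\omega))}

\title{Menger Spaces and Compact Covers: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feng and Gartside proved that a separable metrizable space $M$ is Menger exactly when $(M,\K(M))$ is not Tukey above $\Baire$, and gave matching characterizations of strong Menger and locally compact spaces. We prove all three statements directly, by showing that one family of points witnesses both the Tukey relation and the failure of the Menger property.

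The characterization of Menger spaces extends to first countable Lindel\"of spaces. A known example shows that it fails for Lindel\"of spaces in general, which answers a question of Feng and Gartside.

\smallskip
Keywords: Menger space, relative Tukey order, compact covers.

MSC Classification: 03E04, 06A07, 54D20, 54D45, 54E35.
\end{abstract}

\section{Introduction}

This note gives a short proof of the central theorem of Feng and Gartside's paper \cite{FG}, which detects the Menger property from the order structure of compact covers.

All spaces are Hausdorff. Write $\K(X)$ and $\F(X)$ for the compact and the finite subsets of $X$, the empty set included, and identify points with singletons. Given $\C \subseteq \K(X)$, a family $\mathcal{A} \subseteq \K(X)$ is \emph{cofinal for $\C$} if each member of $\C$ lies inside a member of $\mathcal{A}$. The relation
\[(\C,\K(X)) \tq \Baire\]
means that some map $\phi:\K(X) \to \K(\omega^\omega)$, a \emph{relative Tukey quotient}, sends every family cofinal for $\C$ to a cover of $\omega^\omega$. The pair $(\K(X),\K(X))$ is shortened to $\K(X)$.

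A space is \emph{Menger} if, given open covers $\mathcal{U}_0,\mathcal{U}_1,\ldots$, it can be covered using finitely many members of each $\mathcal{U}_n$. It is \emph{strong Menger} if all its finite powers are Menger. A countable union of Menger subspaces is Menger: split the given covers into infinitely many infinite groups, and spend one group on each subspace. In particular, $\sigma$-compact spaces are Menger.

Let $M$ be separable metrizable. The theorem in question, \cite[Theorem~3.4]{FG}, says that $\K(M)$, $(M,\K(M))$ and $(\F(M),\K(M))$ fail to be Tukey above $\Baire$ exactly when $M$ is, respectively, locally compact, Menger and strong Menger. The substantial step is to show that the Menger property rules out a quotient. In \cite{FG}, which has the only proof we know of, this rests on a representation theorem (Theorem~3.1 there). The quotient is made order-preserving, the target is compactified, and a closure is taken in a product of hyperspaces. A lemma from \cite{GM2} then yields a continuous map defined on a closed subset of $\K(M) \times Z$, with $Z$ compact. Finally the Menger property is passed through products with compact spaces, closed subspaces and continuous images.

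Our proof needs none of these steps. In Section~2 we read a quotient backwards, as a family $(x_f)_{f \in \omega^\omega}$ of points. The complements of the closed sets $\cl{\{x_f : f(n) \ge m\}}$ then form open covers, and the points $x_f$ themselves defeat every finite selection from them. Section~3 deduces the full theorem. Section~4 applies the method outside metrizable spaces and answers \cite[Question~3.5]{FG}.

Several ingredients are old. Lemma~\ref{l:dual} is a case of the standard duality between Tukey quotients and Tukey maps (see \cite{GM1,GM2}). Proposition~\ref{p:core}(1) is the corresponding half of the proof in \cite{FG}, in dual form, and goes back to Hurewicz \cite{Hu}. Testing local boundedness on a convergent sequence, as we do in Proposition~\ref{p:core}(2), is a familiar device for ordered compact covers; compare \cite{COT} and \cite[Lemma~2.3.5]{Ba}. A related characterization of the Menger property, by upper semicontinuous compact-valued maps, is due to Zdomskyy \cite[Theorem~8]{Zd}. The link between local compactness and $\K(M) \not\tq \omega^\omega$ appears in Fremlin's work \cite{Fr}, and we use the usual metric fan construction for it (see \cite{GM2}). What we add is the direct passage from the Tukey map to the open covers.

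\section{Core Results on Tukey Families}

A set $B \subseteq \omega^\omega$ is \emph{bounded} if $\{f(n) : f \in B\}$ is finite for each $n$. The bounded sets are precisely the subsets of compact subsets of $\omega^\omega$. Call a family $(C_f)_{f \in \omega^\omega}$ of compact subsets of $X$ a \emph{Tukey family} if
\[ \{f : C_f \subseteq K\} \text{ is bounded, for every compact } K \subseteq X. \]
For a family of points $(x_f)_f$ this says that each $\{f : x_f \in K\}$ is bounded.

\begin{lem}\label{l:dual}
Let $X$ be a space and $\C \subseteq \K(X)$. Then $(\C,\K(X)) \tq \Baire$ if and only if there is a Tukey family of members of $\C$.
\end{lem}
\begin{proof}
Let $\phi$ be a relative Tukey quotient. For each $f$, the image under $\phi$ of $\{K : f \notin \phi(K)\}$ does not cover $f$, so this family is not cofinal for $\C$. Choose $C_f \in \C$ contained in none of its members. Then for every $K$ the set $\{f : C_f \subseteq K\}$ lies in the compact set $\phi(K)$, and so is bounded.

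Conversely, given a Tukey family $(C_f)_f$ in $\C$, let $\phi(K)$ be any compact set containing $\{f : C_f \subseteq K\}$. If $\mathcal{A}$ is cofinal for $\C$, then each $C_f$ lies in some $K \in \mathcal{A}$, and $f \in \phi(K)$. So $\phi(\mathcal{A})$ covers $\omega^\omega$.
\end{proof}

\begin{prop}\label{p:core} Let $X$ be a space.

(1) If $X$ is Lindel\"of and not Menger, then it has a Tukey family of points.

(2) If $X$ is first countable and has a Tukey family of points, then it is not Menger.
\end{prop}
\begin{proof}
For (1): Take open covers $\mathcal{U}_n$ witnessing that $X$ is not Menger. As $X$ is Lindel\"of we may assume $\mathcal{U}_n=\{U^n_m : m \in \omega\}$. For each $f$ choose a point $x_f$ outside $\bigcup_n \bigcup_{m \le f(n)} U^n_m$. Given a compact $K$ and $n \in \omega$, choose $m$ with $K \subseteq U^n_0 \cup \dots \cup U^n_m$. Then $x_f \in K$ forces $f(n)<m$. So $(x_f)_f$ is a Tukey family.

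\smallskip

For (2): Let $(x_f)_f$ be a Tukey family, and put
\[ U^n_m = X \setminus \cl{\{x_f : f(n) \ge m\}}. \]
For fixed $n$ these open sets increase with $m$, and they cover $X$. Indeed, suppose $x$ is in none of them, and let $(B_m)_m$ be a decreasing local base at $x$. For each $m$ we can choose $f_m$ with $f_m(n) \ge m$ and $x_{f_m} \in B_m$. Then $\{x\} \cup \{x_{f_m} : m \in \omega\}$ is compact while $\{f_m : m \in \omega\}$ is unbounded, a contradiction.

Now select finitely many members from each cover $\{U^n_m : m \in \omega\}$. Those selected from the $n$th cover lie inside a single $U^n_{f(n)}$, and this defines $f \in \omega^\omega$. By definition $x_f \notin U^n_{f(n)}$ for every $n$, so the selection does not cover $X$.
\end{proof}

\section{Compact Covers and Menger Spaces}

The clause `$\K(M)$ is Menger' below refers to the Vietoris topology. For that clause, and so for part (1) only, we use three textbook facts about a metrizable space $M$ (see \cite{Mi}): the space $\K(M)$ is metrizable; $\K(K)$ is a compact subspace of $\K(M)$ for each compact $K \subseteq M$; and the union of a compact subset of $\K(M)$ is compact in $M$.

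\begin{thm}[Feng and Gartside]\label{t:main} For a separable metrizable space $M$:

(1) $\K(M) \not\tq \Baire$ if and only if $M$ is locally compact, if and only if $\K(M)$ is Menger;

(2) $(M,\K(M)) \not\tq \Baire$ if and only if $M$ is Menger;

(3) $(\F(M),\K(M)) \not\tq \Baire$ if and only if $M$ is strong Menger.
\end{thm}
\begin{proof}
By Lemma~\ref{l:dual}, the three Tukey conditions say that $M$ has no Tukey family of, respectively, compact sets, points and finite sets.

\smallskip

For (1): We prove a cycle of three implications. If $M$ is locally compact, it is an increasing union of open sets $V_j$ with compact closures. Then $\K(M)=\bigcup_j \K(\cl{V_j})$ is $\sigma$-compact, and so Menger.

If $\K(M)$ is Menger, then $M$ has no Tukey family $(C_f)_f$ of compact sets. For such a family would be a Tukey family of points of $\K(M)$, contrary to Proposition~\ref{p:core}(2): when $\mathcal{L} \subseteq \K(M)$ is compact, $C_f \in \mathcal{L}$ implies that $C_f$ lies in the compact set $\bigcup \mathcal{L}$.

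Finally, suppose $x \in M$ has no compact neighborhood, and fix a compatible metric. In the closed ball of radius $2^{-n}$ about $x$ choose a sequence $(y^n_m)_m$ with no convergent subsequence. Each $C_f=\{x\} \cup \{y^n_{f(n)} : n \in \omega\}$ is compact, because $y^n_{f(n)} \to x$. For each $n$, a compact set $K$ contains $y^n_m$ for only finitely many $m$, so $C_f \subseteq K$ leaves only finitely many values for $f(n)$. Thus $(C_f)_f$ is a Tukey family.

\smallskip

For (2): This is Proposition~\ref{p:core} with $X=M$.

\smallskip

For (3): If some $M^k$ is not Menger, it has a Tukey family of points $(x_f)_f$ by Proposition~\ref{p:core}(1). Let $F_f$ be the set of coordinates of $x_f$. Since $F_f \subseteq K$ implies $x_f \in K^k$, the sets $F_f$ form a Tukey family in $M$.

Conversely, let $(F_f)_f$ be a Tukey family of finite sets. List each $F_f$ as a tuple $x_f$ in the metrizable space $X=\bigoplus_{k \ge 0} M^k$, where $M^0$ is a single point. A compact $L \subseteq X$ meets only finitely many summands, so the coordinates of its points form a compact set $K \subseteq M$, and $x_f \in L$ implies $F_f \subseteq K$. Hence $(x_f)_f$ is a Tukey family in $X$. By Proposition~\ref{p:core}(2), $X$ is not Menger, and so some $M^k$ is not Menger.
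\end{proof}

\section{Applications to Lindel\"of Spaces}

Question~3.5 of \cite{FG} asks whether parts (2) and (3) of Theorem~\ref{t:main} hold for every Lindel\"of space. Our proofs of those parts use only first countability and the Lindel\"of property of $M$, or of its finite powers. So they give the following.

\begin{cor}
Let $X$ be first countable and Lindel\"of. Then $X$ is Menger if and only if $(X,\K(X)) \not\tq \Baire$. If all finite powers of $X$ are Lindel\"of, then $X$ is strong Menger if and only if $(\F(X),\K(X)) \not\tq \Baire$.
\end{cor}

Without first countability both answers are negative, even for Fr\'echet spaces (those in which each point of the closure of a set is the limit of a sequence from that set). The example is Okunev's space, which is well known to be Menger and not $\sigma$-compact; see \cite{Ta}.

\begin{ex}
There is a Tychonoff, Fr\'echet, strong Menger (hence Lindel\"of) space $X$ such that both $(X,\K(X))$ and $(\F(X),\K(X))$ are Tukey above $\Baire$.
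\end{ex}
\begin{proof}
Let $\mathcal{D}$ be the ideal of closed discrete subsets of the Baire space $\omega^\omega$. Its members are countable. Let $X=\omega^\omega \cup \{\infty\}$, where the points of $\omega^\omega$ are isolated and the neighborhoods of $\infty$ are the sets $X \setminus D$ for $D \in \mathcal{D}$. Then $X$ is Hausdorff and zero-dimensional, so Tychonoff.

If $\infty$ is in the closure of $A \subseteq \omega^\omega$, then $A \notin \mathcal{D}$, so $A$ contains a one-to-one sequence which converges in the Baire space. This sequence has only finitely many terms in each $D \in \mathcal{D}$, so it converges to $\infty$ in $X$. Thus $X$ is Fr\'echet.

Suppose inductively that $X^{k-1}$ is Menger, and take a sequence of open covers of $X^k$. One member of the first cover contains $(X \setminus D)^k$ for some $D \in \mathcal{D}$. The rest of $X^k$ is a countable union of copies of $X^{k-1}$, so it is covered by finite selections from the remaining covers. Thus $X$ is strong Menger.

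An unbounded subset of $\omega^\omega$ contains an infinite set $D$ on which some coordinate is one-to-one. Then $D \in \mathcal{D}$, so $D$ is closed and discrete in $X$, and lies in no compact subset of $X$. Hence $x_f=f$ defines a Tukey family of points of $X$, and Lemma~\ref{l:dual} gives both Tukey relations.
\end{proof}

\end{document}
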